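# A multivariable S-transform and the structure of free multiplicative convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal G_k$ be the group of joint distributions of $k$-tuples with means 1 under free multiplicative convolution. Mastnak and Nica introduced a transform $LS$ that linearizes commuting products in $\mathcal G_k$. We construct an $S$-transform, consisting of $k$ scalar power series in $k$ noncommuting variables, which computes all products. It identifies $\mathcal G_k$ with the stabilizer of one quadratic element in an automorphism group of a path algebra, and $LS$ is its logarithm. We show that $LS$ is additive only on commuting pairs, and we determine the centre and the generic centralizers of $\mathcal G_k$. We also show that the twist in our product formula cannot be removed. Finally, the $S$-transform of every bounded tuple converges, whereas $LS$ diverges for almost every semicircular family of at least three variables.

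## 1. Introduction

### 1.1 Setting

A *distribution* is a unital linear functional $\mu$ on $\mathbb C\langle X_1,\dots,X_k\rangle$. If the tuples $(a_i)$ and $(b_i)$ are free from each other and have distributions $\mu$ and $\nu$, then $\mu\boxtimes\nu$ is the distribution of $(a_1b_1,\dots,a_kb_k)$. The distributions with $\mu(X_i)=1$ for all $i$ form a group $\mathcal G_k$ under $\boxtimes$.

Let $A=\mathbb C\langle\langle z_1,\dots,z_k\rangle\rangle$, let $\mathfrak m$ be the ideal of series without constant term, and put
$$s=z_1+\dots+z_k .$$
Write $f[w]$ for the coefficient of the word $z_w$ in $f$. Let $M_\mu,R_\mu\in\mathfrak m$ be the series of moments and of free cumulants of $\mu$. The map $\mu\mapsto R_\mu$ is a bijection from $\mathcal G_k$ to $s+\mathfrak m^2$. The boxed convolution of $f,g\in\mathfrak m$ is defined by
$$(f\star g)[w]=\sum_{\pi\in NC(|w|)}\ \prod_{V\in\pi}f[w|_V]\prod_{W\in K(\pi)}g[w|_W],$$
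where $K$ is the Kreweras complement. We use the formulas of Nica and Speicher ([NS96]; [NS06, Lecture 17]):
$$R_{\mu\boxtimes\nu}=R_\mu\star R_\nu,\qquad M_\mu=R_\mu\star \frac{s}{1-s}.\tag{1}$$

### 1.2 Previous results

For $k=1$, Voiculescu's $S$-transform [V] converts $\boxtimes$ into multiplication of power series. The problem of extending it to $k\ge2$ goes back to [NS96] and is stated as open in [MN09]. The best previous results known to us are the following.

* Mastnak and Nica [MN] identified $\mathcal G_k$ with the character group of a graded Hopf algebra with generators $Y_w$, through $\chi_\mu(Y_w)=R_\mu[w]$. They defined $LS_\mu=\sum_{|w|\ge2}(\log\chi_\mu)(Y_w)z_w$. They proved that $LS_{\mu\boxtimes\nu}=LS_\mu+LS_\nu$ *if $\mu$ and $\nu$ commute*, and that $LS_\mu=-z\log S_\mu$ *if $k=1$*.
* Friedrich and McKay [FM] studied $\mathcal G_k$ as an affine group scheme. They showed that it has faithful unipotent triangular representations, and called a minimal one the $S$-transform. Their transform is thus a matrix representation rather than a generating series.
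* Dykema [D] proved a twisted multiplicativity formula for the operator-valued $S$-transform; see also [EG, Sp, ER]. Applied to diagonal matrices, it embeds $\mathcal G_k$ in a much larger group of multilinear function series over $M_k(\mathbb C)$.

### 1.3 New results

Every $f\in\mathfrak m$ has unique decompositions $f=\sum_i z_if^L_i=\sum_i f^R_iz_i$. Put
$$\lambda_f=(z_1f_1^L,\dots,z_kf_k^L),\qquad \rho_f=(f_1^Rz_1,\dots,f_k^Rz_k).$$
These tuples sort the words of $f$ by first and by last letter. They are invertible under composition when $f\in s+\mathfrak m^2$.

**Definition.** For $\mu\in\mathcal G_k$, the *$S$-transform* $S_\mu=(S_{\mu,1},\dots,S_{\mu,k})$ and the *twist* $\Phi_\mu$ are given by
$$\lambda_{R_\mu}^{\circ-1}=(z_iS_{\mu,i})_{i=1}^k,\qquad \Phi_\mu=\rho_{R_\mu}\circ\lambda_{R_\mu}^{\circ-1}.$$

Section 2 shows that $S_\mu$ is well defined and that
$$\lambda_{M_\mu}^{\circ-1}=\big(z_iS_{\mu,i}\,(1+s)^{-1}\big)_{i=1}^k.\tag{2}$$
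For $k=1$ this is Voiculescu's definition, and $\Phi_\mu$ is the identity.

Let $\mathcal P$ be the completed path algebra of the quiver with vertices $0,1,\dots,k$ and arrows $p_i:0\to i$ and $q_i:i\to0$ for $1\le i\le k$. Paths are composed from left to right. We identify $A$ with the algebra of loops at $0$ by setting $z_i=p_iq_i$. Let $\mathrm{Aut}^+\mathcal P$ be the group of continuous automorphisms that fix the vertices and fix each arrow modulo longer paths. Put
$$\Gamma_k=\{\sigma\in\mathrm{Aut}^+\mathcal P:\ \sigma(s)=s\},\qquad s=p_1q_1+\dots+p_kq_k .$$

**Theorem 1 (the S-transform).**

(a) *The map $\mu\mapsto S_\mu$ is a bijection from $\mathcal G_k$ to $(1+\mathfrak m)^k$. For all $\mu,\nu\in\mathcal G_k$,*
$$S_{\mu\boxtimes\nu,i}=S_{\mu,i}\cdot(S_{\nu,i}\circ\Phi_\mu).\tag{3}$$

(b) *There is a unique $\sigma_\mu\in\Gamma_k$ with $\sigma_\mu(q_i)=q_iS_{\mu,i}$ for all $i$. It acts on $A$ by $a\mapsto a\circ\Phi_\mu$. The map $\mu\mapsto\sigma_\mu$ is a group isomorphism from $\mathcal G_k$ onto $\Gamma_k$.*

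(c) *The following are equivalent: $\mu$ is a trace; $\sigma_\mu$ fixes every $q_ip_i$; $\sum_iS_{\mu,i}^{-1}z_iS_{\mu,i}=s$. In that case $\Phi_\mu=(S_{\mu,i}^{-1}z_iS_{\mu,i})_i$.*

Multiplying $a_i$ by $t_i\neq0$ divides $S_{\mu,i}$ by $t_i$ and leaves $\Phi_\mu$ unchanged. So (3) extends to all distributions with nonzero means.

For $\xi\in\mathfrak m^2$, let $D_\xi$ be the continuous derivation of $A$ with $D_\xi z_i=\xi_i^Rz_i-z_i\xi_i^L$. Put
$$\{\xi,\eta\}=D_\xi\eta-D_\eta\xi-\sum_i\big(\xi_i^Rz_i\eta_i^L-\eta_i^Rz_i\xi_i^L\big).\tag{4}$$

**Theorem 2 (the logarithm).** *Let $T_i$ be the operator $a\mapsto S_{\mu,i}\cdot(a\circ\Phi_\mu)$ on $A$. For every $k$,*
$$LS_\mu=-\sum_ip_i\,(\log\sigma_\mu)(q_i)=-\sum_iz_i\,(\log T_i)(1).$$
*Formula (4) is a Lie bracket. For all $\mu,\nu$, the series $LS_{\mu\boxtimes\nu}$ is the Baker–Campbell–Hausdorff series of $LS_\mu$ and $LS_\nu$ for this bracket. Moreover, $LS_{\mu\boxtimes\nu}=LS_\mu+LS_\nu$ if and only if $\mu$ and $\nu$ commute.*

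For $k=1$, the operator $T_1$ is multiplication by $S_\mu$, and we recover $LS_\mu=-z\log S_\mu$. The next theorem shows that, generically, the commutation hypothesis of [MN] holds only in the obvious cases.

**Theorem 3 (centralizers).** *Let $k\ge2$, and let $\mu\in\mathcal G_k$ have pairwise distinct second moments $\mu(X_iX_j)$, $1\le i,j\le k$. Then $\nu\in\mathcal G_k$ commutes with $\mu$ if and only if*
$$LS_\nu\in\mathbb C\,LS_\mu+s^2\mathbb C[[s]].$$
*The centre of $\mathcal G_k$ consists exactly of the distributions of repeated tuples $(a,\dots,a)$.*

**Theorem 4 (the twist is necessary).** *For $k\ge2$ there is a non-identity element of $\mathcal G_k$ that lies in the kernel of every homomorphism $\mathcal G_k\to\mathbb C\langle\langle x_1,\dots,x_n\rangle\rangle^\times$, for every $n$. Hence no family of scalar power series transforms satisfying $F_{\mu\boxtimes\nu}=F_\mu F_\nu$ determines the distribution.*

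Call a series *convergent* if its coefficients grow at most exponentially in the word length. For a $k\times k$ matrix $c$, define $\mu_c\in\mathcal G_k$ by $R_{\mu_c}=s+\sum c_{ij}z_iz_j$. When $c$ is real, symmetric and positive definite, $\mu_c$ is the law of a semicircular family with means 1 and covariance $c$.

**Theorem 5 (convergence and divergence).**

(a) *$S_\mu$ is convergent if and only if $M_\mu$ is, and then so is $\Phi_\mu$. This applies to every tuple of bounded operators with means 1.*

(b) *For $k\ge3$, $LS_{\mu_c}$ is divergent for Lebesgue almost every real symmetric $c$. For $k=2$, it is divergent for almost every Hermitian $c$.*

Several ingredients have precedents. Formula (3) has the shape of Dykema's formula, and the description of a twist through left and right translates appears in [EG, ER]. Lemma 6 is a multivariable scalar version of the subordination equations in [NS97, EG, Sp]. The coefficients of $S_{\mu,i}^{-1}$ are closely related to Popa's $t$-coefficients [Po]. What is new is that the product formula closes on $k$ scalar series in $k$ variables, the exact identification of the group, and the consequences in Theorems 2–5.

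## 2. Proof of Theorem 1

**Lemma 6.** *Let $f,g\in s+\mathfrak m^2$ and $h=f\star g$. There are $P_i,Q_i\in1+\mathfrak m$ such that the tuples $u=(z_iQ_i)_i$ and $v=(P_iz_i)_i$ satisfy*
$$h=f\circ u=g\circ v,\qquad P_i=f_i^R\circ u,\qquad Q_i=g_i^L\circ v .$$

*Proof.* A *row* is a nonempty finite sequence of points coloured alternately black and white. A partition of a row is *admissible* if it is noncrossing and its blocks are monochromatic.

We claim that an admissible partition of a row of $N$ points has at least $\lfloor N/2\rfloor+1$ blocks. Remove the block of the first point, and let $r$ be its size. There remain $r-1$ gaps of odd lengths $N_1,\dots,N_{r-1}$ and a tail of length $N_r\ge0$, with $N=\sum_j(N_j+1)$. The other blocks form independently chosen admissible partitions of these pieces. We now use induction on $N$.

* If $N$ is even, then $N_r$ is odd, and there are at least $1+\sum_j(N_j+1)/2=1+N/2$ blocks.
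* If $N$ is odd, then $N_r$ is even. There are at least $1+(N-1)/2$ blocks if the tail is empty, and at least one more otherwise.

This proves the claim. Call an admissible partition *tight* if equality holds. The argument shows that a partition is tight exactly when its restrictions to the nonempty pieces are tight and, for odd $N$, the tail is empty. The same holds with the last point in place of the first.

Consider a row of $2n$ points that starts with black. Its admissible partitions are the pairs $(\pi,\pi')$ of noncrossing partitions of the black and white points with $\pi'\le K(\pi)$. Since $|\pi|+|K(\pi)|=n+1$, such a pair is tight exactly when $\pi'=K(\pi)$.

Now label the points of a row by $1,\dots,k$, requiring that a black point and a white point immediately after it have the same label. Define the weight of a labelled tight partition as follows. Each such black–white pair with label $i$ contributes $z_i$, and these factors are multiplied from left to right. Each black block contributes the coefficient of $f$ indexed by its labels. Each white block contributes the corresponding coefficient of $g$.

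Then $h$ is the total weight of the rows that start black and end white. Let $P_i$ be the total weight of the rows with two black ends and last label $i$. Let $Q_i$ be the total weight of the rows with two white ends and first label $i$.

In a row counted by $h$, suppose that the block of the first point has labels $j_1,\dots,j_r$. Summing over the gaps and the tail gives
$$f[j_1\cdots j_r]\;z_{j_1}Q_{j_1}\cdots z_{j_r}Q_{j_r}.$$
Hence $h=f\circ u$. Using the block of the last point gives $h=g\circ v$.

In a row counted by $P_i$, both ends lie in one block. If its labels are $j_1,\dots,j_r,i$, the contribution is $f[j_1\cdots j_ri]\,u_{j_1}\cdots u_{j_r}$. Hence $P_i=f_i^R\circ u$. Symmetrically, $Q_i=g_i^L\circ v$. ∎

*Proof of Theorem 1.* The paths from $0$ to $i$ span $Ap_i$, and those from $i$ to $0$ span $q_iA$. So the elements of $\mathrm{Aut}^+\mathcal P$ are exactly the substitutions
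$$\langle U,V\rangle:\quad p_i\mapsto U_ip_i,\quad q_i\mapsto q_iV_i\qquad(U_i,V_i\in1+\mathfrak m).$$
For $f\in s+\mathfrak m^2$ put
$$\Lambda_f=\langle1,f^L\rangle,\qquad\Theta_f=\langle f^R,1\rangle,\qquad\sigma_f=\Lambda_f^{-1}\Theta_f .$$
On $A$, the first two maps are $a\mapsto a\circ\lambda_f$ and $a\mapsto a\circ\rho_f$. Both send $s$ to $f$. Therefore $\sigma_f\in\Gamma_k$, and $\sigma_f(a)=a\circ\rho_f\circ\lambda_f^{\circ-1}$ for $a\in A$.

*Bijectivity.* The map $f\mapsto\Lambda_f$ is a bijection onto the subgroup fixing all $p_i$. Hence $\Lambda_f^{-1}=\langle1,S_f\rangle$ for a tuple $S_f$, and $f\mapsto S_f$ is a bijection onto $(1+\mathfrak m)^k$. Applying $\Lambda_f^{-1}$ to $z_i$ gives $\lambda_f^{\circ-1}=(z_iS_{f,i})_i$. Thus $S_\mu=S_{R_\mu}$ is well defined. Also $\sigma_f(q_i)=q_iS_{f,i}$.

An element of $\Gamma_k$ is determined by its values on the $q_i$. Indeed, if $\sigma$ and $\sigma'$ agree on them, then $\sigma^{-1}\sigma'=\langle U,1\rangle$ with $\sum_i U_iz_i=\sum_i z_i$, which forces $U_i=1$. It follows that $f\mapsto\sigma_f$ is a bijection onto $\Gamma_k$. We put $\sigma_\mu=\sigma_{R_\mu}$.

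*Multiplicativity.* Use the notation of Lemma 6, and put $\mathsf u=\langle1,Q\rangle$ and $\mathsf v=\langle P,1\rangle$. From $h=f\circ u=g\circ v$ we get $h_i^L=Q_i\,(f_i^L\circ u)$ and $h_i^R=(g_i^R\circ v)\,P_i$. So the lemma says that
$$\Lambda_h=\mathsf u\Lambda_f,\qquad\Theta_h=\mathsf v\Theta_g,\qquad\mathsf u\Theta_f=\langle P,Q\rangle=\mathsf v\Lambda_g .$$
Consequently
$$\sigma_h=\Lambda_f^{-1}\,\mathsf u^{-1}\mathsf v\,\Theta_g=\Lambda_f^{-1}\Theta_f\,\Lambda_g^{-1}\Theta_g=\sigma_f\sigma_g .$$
By (1), this proves (b). Evaluating at $q_i$ gives (3), and so (a).

For $g=s/(1-s)$ we have $\lambda_g=(z_i(1-s)^{-1})_i$, whose inverse is $(z_i(1+s)^{-1})_i$. Thus $S_{g,i}=(1+s)^{-1}$. This series is fixed by $\sigma_\mu$, so the product formula for $M_\mu=R_\mu\star g$ gives (2).

*Traces.* The set $NC(n)$ is invariant under rotation. Hence $\mu$ is a trace exactly when $f=R_\mu$ is *cyclic*, meaning that $f[iw]=f[wi]$ for all $i,w$. Equivalently, $f_i^L=f_i^R$ for all $i$. We have
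$$\Lambda_f(q_ip_i)=q_if_i^Lp_i,\qquad \Theta_f(q_ip_i)=q_if_i^Rp_i .$$
So $\mu$ is a trace exactly when $\sigma_\mu$ fixes every $q_ip_i$. Writing $\sigma_\mu=\langle U,S_\mu\rangle$, this means that $U_i=S_{\mu,i}^{-1}$ for all $i$. By the uniqueness proved above, that is equivalent to $\langle S_\mu^{-1},S_\mu\rangle\in\Gamma_k$. This proves (c). ∎

## 3. Proof of Theorem 2

For $\sigma\in\mathrm{Aut}^+\mathcal P$, the operator $\sigma-1$ increases path length. So $\log$ is a bijection, with inverse $\exp$, from $\Gamma_k$ to the Lie algebra of continuous length-increasing derivations of $\mathcal P$ that kill the vertices and $s$.

Such a derivation has the form $p_i\mapsto a_ip_i$, $q_i\mapsto-q_ib_i$, where $a_i,b_i\in\mathfrak m$ and $\sum a_iz_i=\sum z_ib_i$. Calling this common value $\xi$, we see that these derivations are exactly
$$\delta_\xi:\quad p_i\mapsto\xi_i^Rp_i,\quad q_i\mapsto-q_i\xi_i^L\qquad(\xi\in\mathfrak m^2).$$
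The restriction of $\delta_\xi$ to $A$ is $D_\xi$, and $\xi=-\sum_i p_i\delta_\xi(q_i)$.

We have $\delta_\xi\delta_\eta(q_i)=q_i(\xi_i^L\eta_i^L-D_\xi\eta_i^L)$. Hence $[\delta_\xi,\delta_\eta]=\delta_\zeta$, where
$$\zeta_i^L=D_\xi\eta_i^L-D_\eta\xi_i^L-[\xi_i^L,\eta_i^L].\tag{5}$$
Multiply by $z_i$ on the left and sum over $i$. Since
$$D_\xi\eta=\sum_i\big((\xi_i^Rz_i-z_i\xi_i^L)\eta_i^L+z_iD_\xi\eta_i^L\big),$$
we obtain $\zeta=\{\xi,\eta\}$. In particular, (4) is a Lie bracket.

Next we show that
$$\log\sigma_\mu=\delta_{LS_\mu}.\tag{6}$$
For integers $n\ge0$ let $f_n=R_{\mu^{\boxtimes n}}$. By [MN, Theorem 1.2], $f_n[w]=\exp(n\log\chi_\mu)(Y_w)$. So the coefficients of $f_n$ are polynomials in $n$, and $f_n\equiv s+n\,LS_\mu$ modulo $n^2$. By Theorem 1,
$$\Lambda_{f_n}\exp(n\log\sigma_\mu)=\Theta_{f_n}.$$
Apply both sides to $q_i$. The result is coefficientwise an identity of polynomials in $n$. Its linear term is $q_i(LS_\mu)_i^L+(\log\sigma_\mu)(q_i)=0$, which proves (6).

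The first formula of Theorem 2 follows from (6). The second follows because $\sigma_\mu(q_ia)=q_iT_i(a)$. The Baker–Campbell–Hausdorff statement follows from (6) and $\sigma_{\mu\boxtimes\nu}=\sigma_\mu\sigma_\nu$.

Finally, let $\xi=LS_\mu$ and $\eta=LS_\nu$. The automorphisms $\sigma_\mu,\sigma_\nu$ commute exactly when their logarithms do, that is, when $\{\xi,\eta\}=0$. In that case $LS_{\mu\boxtimes\nu}=\xi+\eta$. Otherwise $LS_{\mu\boxtimes\nu}-\xi-\eta$ equals $\frac12\{\xi,\eta\}$ plus iterated brackets of $\{\xi,\eta\}$ with $\xi$ and $\eta$. These have strictly higher order, so the difference is nonzero. ∎

By (6), $LS:\mathcal G_k\to\mathfrak m^2$ is a bijection. We also record the tracial form of the bracket. Let $|a|$ denote the image of a polynomial $a$ in the space of cyclic words. For a cyclic word $F$ of length $n$, let $\mathrm{cyc}\,F$ be the sum of its $n$ rotations, and let $\partial_iF=(\mathrm{cyc}\,F)_i^L$. Extend both maps linearly.

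**Proposition 7.** *A distribution $\mu\in\mathcal G_k$ is a trace if and only if $LS_\mu$ is cyclic. Moreover,*
$$\{\mathrm{cyc}\,F,\mathrm{cyc}\,G\}=\mathrm{cyc}\sum_i\big|z_i[\partial_iG,\partial_iF]\big| .\tag{7}$$

Up to sign, this is the necklace bracket that occurs as the associated graded of the Goldman bracket of a disc with $k$ holes [AKKN].

*Proof.* We have $\delta_\xi(q_ip_i)=q_i(\xi_i^R-\xi_i^L)p_i$. Together with Theorem 1(c) and (6), this gives the first claim. It also shows that cyclic series are closed under the bracket.

Let $F,G$ have lengths $n,m$. Put $\xi=\mathrm{cyc}\,F$, $\eta=\mathrm{cyc}\,G$ and $B=\sum_i|z_i[\partial_iG,\partial_iF]|$. Then
$$|D_\xi\eta|=m\sum_i\big|[\partial_iF,z_i]\,\partial_iG\big|=mB,\qquad|D_\eta\xi|=-nB.$$
The sum in (4) has image $B$. Hence $|\{\xi,\eta\}|=(m+n-1)B$. Since $\{\xi,\eta\}$ is cyclic of degree $m+n-1$, it equals $\mathrm{cyc}\,B$. ∎

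## 4. Proof of Theorem 3

For $n\ge1$, the derivation $\delta_{s^{n+1}}$ is the inner derivation $[s^n,\,\cdot\,]$ of $\mathcal P$. It commutes with every derivation that kills $s$. Thus $s^2\mathbb C[[s]]$ is central for the bracket.

Let $\theta=\sum c_{ij}z_iz_j$, and let $w\in z_iAz_j$. Then $D_wz_l=(\delta_{lj}-\delta_{li})w$, so
$$D_w\theta=w(\theta_j^L-\theta_i^L)+(\theta_j^R-\theta_i^R)w .$$
Substituting in (4) gives
$$\{\theta,w\}=D_\theta w-\theta_j^Rw+w\theta_i^L .\tag{8}$$

**Lemma 8.** *Let $\partial$ be the derivation of the free algebra $\mathbb C\langle s,y\rangle$ with $\partial s=0$ and $\partial y=y^2$. Let $\alpha,\beta\in\mathbb C$ satisfy $\alpha+\beta\in\{0,1\}$. If $N\neq0$ is bihomogeneous and has positive degree in $y$, then $\partial N+\alpha yN+\beta Ny\ne0$.*

*Proof.* The words of $N$ have the form $y^{m_0}sy^{m_1}\cdots sy^{m_r}$ with $r$ fixed. The operator is a sum of $r+1$ terms. The term with index $j$ raises $m_j$ by one, with coefficient $m_j+\alpha\delta_{j0}+\beta\delta_{jr}$.

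Let $M_j$ be the largest value of $m_j$ occurring in $N$. Words with $m_j=M_j+1$ can only come from the term with index $j$. If the operator kills $N$, it follows that $M_j+\alpha\delta_{j0}+\beta\delta_{jr}=0$ for every $j$. Summing gives $\sum_jM_j+\alpha+\beta=0$, which is impossible because $\sum_jM_j\ge1$. ∎

**Proposition 9.** *Suppose that $k\geq 2$ and the $c_{ij}$ are pairwise distinct. Let $\eta$ be homogeneous of degree $n+1$, with $\{\theta,\eta\}=0$. If $n=1$, then $\eta\in\mathbb C\theta+\mathbb Cs^2$. If $n\ge2$, then $\eta\in\mathbb Cs^{n+1}$.*

*Proof.* **The case $n=1$.** Write $\eta=\sum e_{ij}z_iz_j$, and consider the distinct points $\Pi_{ij}=(c_{ij},e_{ij})\in\mathbb C^2$. By (5), the coefficient of $z_iz_jz_l$ in $\{\theta,\eta\}$ is
$$\det(\Pi_{ij},\Pi_{jl})+\det(\Pi_{jl},\Pi_{il})+\det(\Pi_{il},\Pi_{ij}).$$
So $\Pi_{ij},\Pi_{jl},\Pi_{il}$ are collinear for every triple $(i,j,l)$.

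For $i\ne j$, the triples $(i,j,i)$ and $(j,i,j)$ show that $\Pi_{ij},\Pi_{ji},\Pi_{ii},\Pi_{jj}$ lie on a line $\ell_{ij}=\ell_{ji}$. For distinct $i,j,l$, the triples $(i,j,l)$ and $(i,l,j)$ show that the line through $\Pi_{ij}$ and $\Pi_{il}$ is $\ell_{jl}$. Thus $\ell_{jl}$ contains $\Pi_{ij}$ and $\Pi_{jj}$, and so equals $\ell_{ij}$.

Hence all the points lie on one line. It is not vertical, because the $c_{ij}$ are distinct. Therefore $\eta\in\mathbb C\theta+\mathbb Cs^2$.

**The case $n\ge2$.** Write $x=z_1$. After subtracting central elements from $\theta$ and $\eta$, we may assume that $c_{11}=0$ and that $x^{n+1}$ does not occur in $\eta$. We show that $\eta=0$. Define the *weight* of a word to be its number of letters other than $x$.

*Step 1: $\eta$ has no words of weight one.* By (4), setting some of the variables equal to zero preserves the bracket. So for this step we may assume $k=2$. Put $y=z_2$, and write
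$$\theta=a\,xy+b\,yx+d\,y^2,\qquad\eta=xHx+xEy+yFx+yGy .$$
Here $ab(a-b)\ne0$, and
$$\theta_1^L=ay,\qquad\theta_2^L=bx+dy,\qquad\theta_1^R=by,\qquad\theta_2^R=ax+dy.$$
Put $D=D_\theta$. By (8), the components of the equation $\{\theta,\eta\}=0$ in $xAy$, $yAx$ and $xAx$ are
$$DE=a[s,E],\qquad DF=b[s,F],\qquad DH-a\,yH+b\,Hy=b\,Ey-a\,yF .\tag{9}$$
Now use $s$ and $y$ as free generators. Then
$$Ds=0,\qquad Dy=a\,sy-b\,ys-(a-b)y^2 .$$
So the part of $D$ that raises the $y$-degree is $-(a-b)\partial$.

By (9), the components of $E$ and $F$ of top $y$-degree are killed by $\partial$. Lemma 8 gives $E=e\,s^{n-1}$ and $F=e's^{n-1}$ for scalars $e,e'$. The right side of the third equation in (9) then has $y$-degree at most one.

If $H$ had positive $y$-degree, its top component would contradict Lemma 8 with $\alpha=a/(a-b)$ and $\beta=-b/(a-b)$. So $H\in\mathbb Cs^{n-1}$. Since $x^{n+1}$ does not occur in $\eta$, we get $H=0$.

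The third equation now reads $be\,s^{n-1}y=ae'\,ys^{n-1}$. As $n\ge2$, this forces $e=e'=0$. Thus $\eta=yGy$, which has no words of weight one.

*Step 2: $\eta=0$.* Return to general $k$. If $\eta\neq0$, its component $\eta_m$ of lowest weight has weight $m\ge2$. By (8), the operator $\{\theta,\cdot\}$ acts on words by inserting one letter. Its part $T$ that inserts the letter $x$ must therefore kill $\eta_m$.

Consider a word
$$x^{n_0}z_{j_1}x^{n_1}z_{j_2}\cdots z_{j_m}x^{n_m}\qquad(j_1,\dots,j_m\ge2).$$
Each term of $T$ raises one of its exponents by one. The exponent $n_1$ is raised with coefficient $c_{1j_2}-c_{j_11}\ne0$. Looking at the words of $\eta_m$ with the largest $n_1$, we see that $T\eta_m\ne0$. This is a contradiction. ∎

*Proof of Theorem 3.* The series $\xi=LS_\mu$ has quadratic part $\theta$ with $c_{ij}=\mu(X_iX_j)-1$. Every element of $\mathbb C\xi+s^2\mathbb C[[s]]$ has zero bracket with $\xi$.

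Conversely, suppose that $\{\xi,\eta\}=0$. The lowest homogeneous part of $\eta$ then has zero bracket with $\theta$. By Proposition 9, we can remove the quadratic part of $\eta$ by subtracting a combination of $\xi$ and $s^2$. We can then remove each successive lowest part by subtracting a multiple of a power of $s$. Hence $\eta\in\mathbb C\xi+s^2\mathbb C[[s]]$.

For the centre, choose two such distributions whose quadratic parts are linearly independent modulo $s^2$. Intersecting their centralizers shows that the centre is $LS^{-1}(s^2\mathbb C[[s]])$. By [MN, Proposition 5.1], the $LS$-transform of $(a,\dots,a)$ is $LS_a(s)$. Since $LS$ is bijective, the centre is exactly the set of distributions of repeated tuples. ∎

## 5. Proof of Theorem 4

Write $x=z_1$ and $y=z_2$. Let $e(\xi)$ denote the distribution with $LS$-transform $\xi$, and let $(\mu,\nu)$ denote the group commutator. Suppose that the lowest terms of $LS_\mu$ and $LS_\nu$ have nonzero bracket. By Theorem 2, this bracket is then the lowest term of $LS_{(\mu,\nu)}$.

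Put $F=|x^2y^2|$ and $G=|x^2y^3|$, and define
$$\mu_0=e(x^2),\qquad\mu_1=(\mu_0,e(xy)),\qquad\tau=(e(\mathrm{cyc}\,F),e(\mathrm{cyc}\,G)),\qquad\kappa=(\tau,\mu_1).$$

*The element $\kappa$ is not the identity.* By (8), $\{x^2,xy\}=xyx$, so this is the lowest term of $LS_{\mu_1}$.

We have $\partial_1F=xy^2+y^2x$ and $\partial_1G=xy^3+y^3x$. So the term $i=1$ in (7) is
$$B=|x^2y^3xy^2|-|x^2y^2xy^3|\ne0 .$$
The term $i=2$ vanishes. Indeed, reversing words changes its sign, but it involves only cyclic words $|x^2y^ax^2y^b|$, which reversal fixes. Thus $LS_\tau$ has lowest term $\zeta=\mathrm{cyc}\,B$.

Write $\zeta_i=\partial_iB$. Since $D_{xyx}=0$ and $D_\zeta z_i=[\zeta_i,z_i]$, formula (4) gives
$$\{\zeta,xyx\}=D_\zeta(xyx)-[\zeta_1,xyx]=x\,[\zeta_2-\zeta_1,y]\,x .$$
The polynomials $\zeta_1$ and $\zeta_2$ are nonzero and homogeneous in $x$, of degrees 2 and 3. So $\zeta_2-\zeta_1\notin\mathbb C[y]$, and it does not commute with $y$. Hence $LS_\kappa\ne0$.

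*Every homomorphism $\phi$ as in the theorem kills $\kappa$.* Dividing $\phi$ by its constant term does not change its values on commutators. So we may assume that all its values have constant term 1.

If $\phi(\mu_0)=1$, then $\phi(\mu_1)=1$, and hence $\phi(\kappa)=1$.

Otherwise $\phi(\mu_0)$ is not a scalar. By Cohn's theorem [C, §6.7], the centralizer of a non-scalar element in a free power series ring over a field is commutative. For cyclic $\eta$, formula (4) gives
$$\{x^2,\eta\}=-[\eta_1^L,x^2]-x^2\eta_1^L+\eta_1^Lx^2=0 .$$
So $\mu_0$ commutes with both $e(\mathrm{cyc}\,F)$ and $e(\mathrm{cyc}\,G)$. Their images under $\phi$ therefore commute with each other. Thus $\phi(\tau)=1$, and again $\phi(\kappa)=1$. ∎

## 6. Proof of Theorem 5

### 6.1 Convergence of the S-transform

Put $\|a\|_r=\sum_w|a[w]|\,r^{|w|}$. This norm is submultiplicative, and a series is convergent exactly when its norm is finite for some $r>0$. Hence products, reciprocals and compositions of convergent series are convergent.

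The same holds for compositional inverses. Suppose that $H_1,\dots,H_k\in\mathfrak m^2$ are convergent, and choose $r$ with $\|H_i\|_{2r}\le r$ for all $i$. The iteration $G\mapsto\mathrm{id}+H\circ G$ preserves the condition $\max_i\|G_i\|_r\le2r$. Started at the identity, it converges coefficientwise to $(\mathrm{id}-H)^{\circ-1}$, which is therefore convergent.

By the definition of $S_\mu$ and by (2), convergence of $S_\mu$, of $R_\mu$ and of $M_\mu$ are equivalent. They imply convergence of $\Phi_\mu$. This proves (a).

### 6.2 Divergence of the LS-transform

We use the method of Il'yashenko and Pérez-Marco [PM] to pass to complex covariances. We then reduce to a classical source of divergence, the iterative logarithm of a germ in one variable.

**Step 1: uniform bounds.** Let $W\cong\mathbb R^d$ be the space of real symmetric matrices if $k\ge3$, and the space of Hermitian matrices if $k=2$. Its complexification $W_{\mathbb C}$ consists of the complex symmetric matrices in the first case, and of all $2\times2$ matrices in the second. By [MN, Theorem 1.6], $LS_{\mu_c}[w]$ is a homogeneous polynomial in $c$ of degree $|w|-1$.

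Suppose that (b) fails. Then for some integer $n$ the compact set
$$E=\{c\in W:\ \|c\|\le n,\ \ |LS_{\mu_c}[w]|\le n^{|w|}\text{ for all }w\}$$
has positive measure.

A compact set $E\subset\mathbb R^d$ of positive measure is not pluripolar. So the Bernstein–Walsh inequality [K, Chapter 5] applies: for each compact $E'\subset\mathbb C^d$ there is a constant $C$ with
$$\sup_{E'}|P|\le C^{\deg P}\sup_E|P|\quad\text{for all polynomials }P .$$
Thus the coefficients of $LS_{\mu_c}$ are exponentially bounded, uniformly for $c$ in any compact subset of $W_{\mathbb C}$. We contradict this on a disc $\{c(\varepsilon):|\varepsilon|\le1\}$.

**Step 2: a one-variable germ.** For $u$ near $\infty$ put
$$t=\frac1{u(u+1)-\varepsilon},\qquad\alpha=(u+1)t,\qquad\beta=-ut,$$
$$x=u(u+1)^2t^2,\qquad\psi=u^2(u+1)t^2 .$$
Then $\alpha+\beta=t$ and $1+\varepsilon t=u(u+1)t$. It follows that
$$\begin{aligned}\alpha(1+\varepsilon t)&=x,&\quad\beta(1+\varepsilon t+\alpha)&=-x,\\ \alpha(1+\varepsilon t+\beta)&=\psi,&\quad\beta(1+\varepsilon t)&=-\psi.\end{aligned}\tag{10}$$
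The function $x$ is a local coordinate at $u=\infty$. In this coordinate, $\psi=\psi(x)=x-x^2+O(x^3)$.

From now on, number the variables $z_0,z_1,\dots$. We construct $c(\varepsilon)\in W_{\mathbb C}$, affine in $\varepsilon$, and a tuple $X$ of square matrices with $(X_0)_{11}=1$, such that $\Phi=\Phi_{\mu_{c(\varepsilon)}}$ satisfies
$$\Phi(xX)=\psi(x)\;\gamma(x)X\gamma(x)^{-1}\tag{11}$$
for small $x$. Here $\gamma$ is diagonal and holomorphic, with $\gamma(0)=1$. By part (a), $\Phi$ can be evaluated on small matrices. Write $f=R_{\mu_{c(\varepsilon)}}$.

For $k=2$, take $f=s+\varepsilon s^2+z_1z_0$ and the scalar tuple $X=(1,-1)$. By (10), $\lambda_f(\alpha,\beta)=xX$ and $\rho_f(\alpha,\beta)=\psi X$. This gives (11) with $\gamma=1$.

For $k=3$, let $\omega=e^{2\pi\sqrt{-1}/3}$ and $g=\mathrm{diag}(\omega,1)$. Take the symmetric matrix
$$c_{ij}(\varepsilon)=\varepsilon\,\omega^{-i}\delta_{ij}+\tfrac13\omega^{i+j}\qquad(0\le i,j\le2).$$
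For a $2\times2$ matrix $Y$, let $\widehat Y$ be the triple $(\omega^jg^jYg^{-j})_{j=0,1,2}$. Put
$$Z=\begin{pmatrix}\alpha&\beta\\\alpha&\beta\end{pmatrix},\qquad J=\varepsilon Z+\begin{pmatrix}0&\beta\\0&0\end{pmatrix},\qquad N=\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\qquad X=\widehat N .$$
The average $\frac13\sum_j\omega^{2j}g^jZg^{-j}$ retains only the $(1,2)$ entry of $Z$. Hence $\sum_jc_{ij}\widehat Z_j=g^iJg^{-i}$, and
$$\lambda_f(\widehat Z)=\widehat{Z(1+J)},\qquad\rho_f(\widehat Z)=\widehat{(1+J)Z}.$$
Direct multiplication gives
$$Z(1+J)=xN,\qquad(1+J)Z=t^2\begin{pmatrix}u^2(u+1)&-u^3\\u(u+1)^2&-u^2(u+1)\end{pmatrix}=\psi\,\gamma N\gamma^{-1},$$
where $\gamma=\mathrm{diag}(1,1+1/u)$. Since $\gamma$ commutes with $g$, this proves (11). For $k>3$, extend $c(\varepsilon)$ and $X$ by zeros.

**Step 3: an invariant one-form.** The map $\Phi$ commutes with simultaneous conjugation, and diagonal conjugation preserves $(1,1)$ entries. Let $\xi=LS_{\mu_{c(\varepsilon)}}$. Iterating (11) and using (6), we get
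$$\psi^{\circ n}(x)=\Big(\big(e^{nD_\xi}z_0\big)(xX)\Big)_{11}\qquad(n\ge0).$$
The coefficients of this series in $x$ are polynomials in $n$. Their linear terms form the series
$$v(x)=\big((D_\xi z_0)(xX)\big)_{11}=-x^2+O(x^3).$$
Taking linear terms in $n$ in $\psi^{\circ n}\circ\psi=\psi\circ\psi^{\circ n}$ gives Julia's equation $v\circ\psi=\psi'\,v$. It says that $\psi$ preserves the form $dx/v$.

The coefficients of $v$ are polynomials in $\varepsilon$. By Step 1, they are exponentially bounded, uniformly for $|\varepsilon|\le1$. So $v$ is holomorphic in $(x,\varepsilon)$ near $(0,0)$.

In the coordinate $w=1/x$, write $dx/v=\phi(w,\varepsilon)\,dw$. Then $\phi=-1/(w^2v)$ is holomorphic near $(\infty,0)$, and $\phi(\infty,\varepsilon)=1$. The invariance of the form reads
$$\phi(w_+,\varepsilon)\,\frac{dw_+}{du}=\phi(w_-,\varepsilon)\,\frac{dw_-}{du},\tag{12}$$
where
$$w_-=\frac1x=u-\frac{2\varepsilon}{u+1}+\frac{\varepsilon^2}{u(u+1)^2},\qquad w_+=\frac1\psi=u+1-\frac{2\varepsilon}u+\frac{\varepsilon^2}{u^2(u+1)} .$$

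**Step 4: the contradiction.** Expand $\phi=\sum_j\varepsilon^j\phi_j(w)$. Each $\phi_j$ is holomorphic at $\infty$, with $\phi_0(\infty)=1$ and $\phi_j(\infty)=0$ for $j\ge1$. Recall that a periodic function holomorphic at $\infty$ is constant.

At order $\varepsilon^0$, equation (12) gives $\phi_0(u+1)=\phi_0(u)$. So $\phi_0=1$.

At order $\varepsilon^1$, it gives
$$\phi_1(u+1)+\frac2{u^2}=\phi_1(u)+\frac2{(u+1)^2}.$$
So $\phi_1(u)=2/u^2$, and $(\phi_0+\varepsilon\phi_1)\,dw=d(w-2\varepsilon/w)$.

The coefficients of $\varepsilon^2$ in $w_+-2\varepsilon/w_+$ and in $w_--2\varepsilon/w_-$ are, respectively,
$$\frac1{u^2(u+1)}-\frac4{u(u+1)^2}\qquad\text{and}\qquad\frac1{u(u+1)^2}-\frac4{u^2(u+1)} .$$
Their difference is $5r(u)$, where $r(u)=u^{-2}(u+1)^{-2}$. So at order $\varepsilon^2$, equation (12) gives
$$\phi_2(u+1)-\phi_2(u)=-5r'(u).$$
Take $\operatorname{Im}u$ large, and sum over all integer translates of $u$. The left side telescopes to zero. Hence the meromorphic function $\sum_{n\in\mathbb Z}r'(u+n)$ vanishes identically. But at $u=0$ it has a pole with leading term $-4u^{-3}$, coming from $n=0$ and $n=-1$. This contradiction proves (b). ∎

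**Remark.** Two tracial questions are not decided here: whether $LS_{\mu_c}$ diverges for generic real symmetric $c$ when $k=2$, and what the centralizer of a generic trace is. The hypothesis of Theorem 3 excludes traces.

## References

[AKKN] A. Alekseev, N. Kawazumi, Y. Kuno, F. Naef, *The Goldman–Turaev Lie bialgebra in genus zero and the Kashiwara–Vergne problem*, Adv. Math. 326 (2018), 1–53.

[C] P. M. Cohn, *Free Ideal Rings and Localization in General Rings*, Cambridge University Press, 2006.

[D] K. Dykema, *Multilinear function series and transforms in free probability theory*, Adv. Math. 208 (2007), 351–407.

[EG] K. Ebrahimi-Fard, N. Gilliers, *On the twisted factorization of the T-transform*, arXiv:2105.09639.

[ER] K. Ebrahimi-Fard, T. Ringeard, *A post-group theoretic perspective on the operator-valued S-transform in free probability*, arXiv:2402.16450.

[FM] R. Friedrich, J. McKay, *The S-transform in arbitrary dimensions*, arXiv:1308.0733; *Almost commutative probability theory*, arXiv:1309.6194.

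[K] M. Klimek, *Pluripotential Theory*, Oxford University Press, 1991.

[MN] M. Mastnak, A. Nica, *Hopf algebras and the logarithm of the S-transform in free probability*, Trans. Amer. Math. Soc. 362 (2010), 3705–3743; arXiv:0807.4169.

[MN09] M. Mastnak, A. Nica, extended abstract of [MN], FPSAC 2009, DMTCS Proceedings.

[NS96] A. Nica, R. Speicher, *On the multiplication of free N-tuples of noncommutative random variables*, Amer. J. Math. 118 (1996), 799–837.

[NS97] A. Nica, R. Speicher, *A "Fourier transform" for multiplicative functions on non-crossing partitions*, J. Algebraic Combin. 6 (1997), 141–160.

[NS06] A. Nica, R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.

[PM] R. Pérez-Marco, *Total convergence or general divergence in small divisors*, Comm. Math. Phys. 223 (2001), 451–464.

[Po] M. Popa, *Non-crossing linked partitions and multiplication of free random variables*, arXiv:0812.2064.

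[Sp] R. Speicher, *A short proof for the twisted multiplicativity property of the operator-valued S-transform*, Complex Anal. Oper. Theory 16 (2022), 81.

[V] D. Voiculescu, *Multiplication of certain non-commuting random variables*, J. Operator Theory 18 (1987), 223–235.
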